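# Sharp converse bounds on parity-check density

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sason's lower bound on the average check degree of a linear code rests on Gallager's estimate, which treats the syndrome bits as independent. We go beyond this estimate with no assumption on the Tanner graph. On the erasure channel we obtain the exact answer for all integer degree pairs $3\le \ell<k$: long random $(\ell,k)$-regular codes minimize the conditional entropy per bit among all codes of the same rate and density. On every binary-input symmetric channel we prove a strictly stronger bound than those known. Its correction term is asymptotically optimal for families such as the binary symmetric and Gaussian channels.

## 1. The problem and the known bounds

Let $W$ be a memoryless binary-input output-symmetric (MBIOS) channel of capacity $0<C<1$. Entropies are in bits. Let $L$ be the log-likelihood ratio of $W$, and put
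$$T=\tanh\frac{|L|}{2},\qquad g_j=\mathbb E\,T^{2j},\qquad w_j=\frac1{2\ln2\; j(2j-1)},\qquad C_d=\sum_{j\ge1}w_jg_j^{\,d}.$$
Throughout, $T_0,T_1,\dots$ are independent copies of $T$. The Taylor series of the binary entropy $h_2$ gives
$$1-C_d=\mathbb E\,h_2\Big(\frac{1-T_1\cdots T_d}{2}\Big).$$
The sequence $C_d$ is decreasing and convex, with $C_0=1$ and $C_1=C$. Write $\bar C_k$ for its piecewise linear interpolation at real $k$.

For real $1<\ell<k$, call a binary matrix $\mathbf H$ with $n$ columns **$(\ell,k)$-sparse** if it has at most $\ell n/k$ rows and at most $\ell n$ ones. Nothing is assumed about individual degrees, girth or rank. Put $R=1-\ell/k$. Let $X$ be uniform on $\ker\mathbf H$, let $Y$ be the channel output, and define
$$\mathcal E(\ell,k;W)=\inf \frac{H(X\mid Y)}{n},$$
where the infimum is over $(\ell,k)$-sparse matrices of all lengths.

Lower bounds on $\mathcal E$ give lower bounds on the check degree. Suppose a code of rate at least $R$ has a full-rank parity-check matrix of average row weight $a_{\rm R}$. Fano's inequality gives $H(X\mid Y)/n\le\delta$. Here $\delta$ is $P_{\rm B}+h_2(P_{\rm B})/n$ for block error probability $P_{\rm B}$, or $h_2(P_{\rm b})$ for bit error probability $P_{\rm b}$. On the erasure channel one may take $\delta$ to be the bit erasure probability. If $a_{\rm R}\le k$, the matrix is $((1-R)k,k)$-sparse. Hence
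$$\mathcal E\big((1-R)k,k;W\big)>\delta\quad\Longrightarrow\quad a_{\rm R}>k. \tag{1}$$

**Bounds for every matrix.** Building on Gallager [1], Burshtein, Krivelevich, Litsyn and Miller [2], and Sason and Urbanke [3], Wiechman and Sason [4] proved that
$$H(X\mid Y)\ge n(1-C)-\sum_a(1-C_{k_a}),$$
where $k_a$ is the weight of row $a$. By convexity this gives
$$\mathcal E(\ell,k;W)\ \ge\ R-C+(1-R)\bar C_k. \tag{2}$$
Theorem 1 of Sason [5] follows from (1), (2) and the estimate $\bar C_k\ge 1-h_2\big((1-g_1^{k/2})/2\big)$. Its version for the erasure channel BEC$(p)$ uses $\bar C_k\ge(1-p)^k$. To my knowledge, (2) is the best known bound on $\mathcal E$. The recent LDPC bounds in [13, 14] concern a different quantity, the minimum distance.

**Bounds for ensembles.** Stronger bounds, often exact, are known for random or locally tree-like Tanner graphs [6–10, 12]. They do not apply to arbitrary matrices. Sason [5, Section VI] asks for an improvement of the estimate behind (2), and for bounds that are "tight on the average and valid for each code".

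## 2. New results

Define
$$y(x)=1-(1-x)^{k-1},\qquad P(x)=x\,y(x)+\ell x\big(1-y(x)\big)-\frac{\ell}{k}\big(1-(1-x)^k\big).$$
For $2<\ell<k$, the function $P$ has exactly one zero $x^*$ in $(0,1]$ (Lemma 6). Put $p^*=x^*/y(x^*)^{\ell-1}$. Let $x_p$ be the largest solution in $[0,1]$ of $x=p\,y(x)^{\ell-1}$.

**Theorem 1 (erasure channel).** *Let $k>\ell\ge(3+\sqrt5)/2\approx2.62$ be real. For $p^*<p<1$,*
$$\mathcal E(\ell,k;\mathrm{BEC}(p))\ \ge\ P(x_p)\ >\ 0 .$$
*If $\ell$ and $k$ are integers, the first inequality is an equality, and $\mathcal E=0$ for $p\le p^*$.*

For integer degrees, $p^*$ is the maximum a posteriori (MAP) threshold of the random $(\ell,k)$-regular ensemble. So no irregular, protograph or algebraic construction of the same rate and density has a better threshold.

| $(\ell,k)$ | Shannon limit | threshold bound from (2) | exact optimum $p^*$ |
|---|---|---|---|
| (3,4) | 0.75 | 0.7469 | 0.7460 |
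| (3,6) | 0.5 | 0.4913 | 0.4882 |
| (4,8) | 0.5 | 0.4980 | 0.4977 |
| (3,30) | 0.1 | 0.0950 | 0.0931 |

At rate $1/2$, with $p$ just above $p^*=0.48815\ldots$ and vanishing error probability, Sason's theorem gives about $a_{\rm R}\ge5.59$. Theorem 1 gives $a_{\rm R}>6$, and degree 6 suffices just below $p^*$.

For general channels, put $K=\lceil k\rceil$, $r=\lceil \ell\rceil-1$, $\Delta=2rK$, and
$$\omega(s)=\frac{\Delta s-\ln(1+\Delta s)}{\Delta^2\ln2},$$
$$\Omega=\min\left\{\mathbb E\,\omega\big((1-T_0^2)\,T_1\cdots T_{2K-2}\big),\ \ \frac{C_{K-1}-2C_K+C_{K+1}}{r(K+1)}\right\}.$$
Both terms are strictly positive because $0<C<1$.

**Theorem 2 (all MBIOS channels).** *For all real $1<\ell<k$,*
$$\mathcal E(\ell,k;W)\ \ge\ R-C+(1-R)\bar C_k+\frac{\ell(\ell-1)}2\,\Omega .$$

This strictly improves (2) on every such channel. For example, on the binary symmetric channel with $(\ell,k)=(3,6)$, bound (2) allows crossover probability $0.1024$, while Theorem 2 excludes $0.1017$.

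To state the sharpness of Theorem 2, let $\{W_h\}$ be a complete, smooth family of channels ordered by degradation, in the sense of [11], and indexed by $h=1-C$. The binary symmetric and binary-input Gaussian families are examples. Let
$$h_{\rm opt}=\sup\{h:\mathcal E(\ell,k;W_h)=0\},$$
and let $h_{\rm WS}$ be the largest $h$ at which the right side of (2) is nonpositive.

**Theorem 3 (sharpness).** *Fix a rational $R\in(0,1)$ such that $W_{1-R}$ is not an erasure channel. Let $k\to\infty$ through integers for which $\ell=(1-R)k$ is an integer. Then*
$$h_{\rm opt}=h_{\rm WS}-(1+o(1))\,\gamma_k,\qquad \gamma_k=\binom \ell2\,\frac{1-2g_1+g_2}{2\ln 2}\;g_1^{2k-2},$$
*where $g_1,g_2$ belong to $W_{1-R}$. The upper bound on $h_{\rm opt}$ given by Theorem 2 is within $o(\gamma_k)$ of $h_{\rm opt}$.*

Thus Theorem 2 closes all but a vanishing fraction of the gap left by (2). The converse bounds are proved from classical inequalities. Achievability uses two published results, stated below as [A] and [B].

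## 3. Proof of Theorem 1

We remove the nonzero entries of the matrix one at a time. Each step is a computation in the style of the cavity method. Harris's inequality replaces the independence that a tree would provide.

For a matrix $M$ over any field, put
$$\phi(M)=\#\text{rows}+\#\text{columns}-\operatorname{rank}M .$$
Given $\mathbf H$, keep each column $v$ with probability $p_v$ and each row $a$ with probability $q_a$, all independently. Let $f_{\mathbf H}(\mathbf p,\mathbf q)$ be the expectation of $\phi$ on the resulting submatrix.

**Lemma 4.** *Let $\mathbf H'$ be obtained from $\mathbf H$ by setting the entry $(a,v)$ to zero. There is $x\in[0,p_v]$ such that, for every $y\in[0,1]$,*
$$f_{\mathbf H}(\mathbf p,\mathbf q)\ \ge\ f_{\mathbf H'}(\mathbf p',\mathbf q')+x(1-y).$$
*Here $p'_v=p_vy$, $q'_a=q_a(1-x)$, and all other probabilities are unchanged.*

*Proof.* Sample the rows other than $a$ and the columns other than $v$, and call the resulting submatrix $M$. Let $\mathbf c$ be column $v$ restricted to the rows of $M$. Let $\mathbf r$ be row $a$ restricted to the columns of $M$. The law of $(M,\mathbf c,\mathbf r)$ is the same for $(\mathbf H,\mathbf p,\mathbf q)$ and $(\mathbf H',\mathbf p',\mathbf q')$. Define the events
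$$U=\{\mathbf c\in\text{column space of }M\},\qquad V=\{\mathbf r\in\text{row space of }M\}.$$

Appending $\mathbf c$ alone raises $\phi$ by $1_U$. Appending $\mathbf r$ alone raises it by $1_V$. Appending both, with any corner entry, raises it by an amount between
$$1_U+1_V-1_{U\cap V}\qquad\text{and}\qquad 1_U+1_V .$$
Indeed, if $U$ fails, the new column is independent of the others whatever the corner entry, so the increase is exactly $1_V$. The case where $V$ fails is symmetric. If both hold, the rank rises by 0 or 1, so $\phi$ rises by 2 or 1.

The event $U$ is increasing in the set of kept columns and decreasing in the set of kept rows. The event $V$ has the opposite monotonicity in both. Harris's inequality [15] says that an increasing and a decreasing event of a product measure are negatively correlated. We apply it to the indicators of kept columns and deleted rows. With $\alpha=\Pr U$ and $\beta=\Pr V$, it gives $\Pr(U\cap V)\le\alpha\beta$.

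Put $x=p_v\alpha$ and $f_0=\mathbb E\,\phi(M)$. Then
$$f_{\mathbf H}(\mathbf p,\mathbf q)\ge f_0+p_v\alpha+q_a\beta-p_vq_a\alpha\beta=f_0+x+q_a(1-x)\beta,$$
$$f_{\mathbf H'}(\mathbf p',\mathbf q')\le f_0+p'_v\alpha+q'_a\beta=f_0+xy+q_a(1-x)\beta .$$
Subtracting proves the lemma. ∎

**Proposition 5.** *Let $0<x\le p\le y<1$, and put*
$$A=(1-x)(1-y),\qquad B=xy,\qquad J=B\ln y+A\ln(1-x)+x(1-y).$$
*Let $\mathbf H$ be an $m\times n$ matrix over any field, with $N$ nonzero entries. Keep each column independently with probability $p$. Then $J<0$, and the expected nullity of the resulting submatrix is at least*
$$nB\Big(1+\ln\frac pB\Big)-m\,(1-A+A\ln A)+NJ. \tag{3}$$

*Proof.* Start with all $p_v=p$ and all $q_a=1$. Then $f:=f_{\mathbf H}(\mathbf p,\mathbf q)$ equals $m$ plus the expected nullity.

Apply Lemma 4 to the nonzero entries $e$ in turn. Column probabilities never increase, so each step supplies some $x_e\in[0,p]$. We then choose $y_e=1$ if $x_e\le B$, and $y_e=B/x_e$ otherwise. For the zero matrix, the expectation of $\phi$ is the sum of all row and column probabilities. Hence
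$$f\ \ge\ \sum_v p\prod_{e\text{ in column }v}y_e+\sum_a\ \prod_{e\text{ in row }a}(1-x_e)+\sum_e x_e(1-y_e).$$
Apply $s\ge B(1+\ln(s/B))$ to each term of the first sum, and $s\ge A(1+\ln(s/A))$ to each term of the second. This gives
$$f\ \ge\ nB\Big(1+\ln\frac pB\Big)+mA(1-\ln A)+\sum_e \psi(x_e),$$
where
$$\psi(s)=A\ln(1-s)+1_{\{s>B\}}\Big(B\ln\frac Bs+s-B\Big).$$

The function $\psi$ is continuous, and strictly decreasing on $[0,B]$. Since $1+B-A=x+y$, for $B<s<1$ we have
$$\psi'(s)=1-\frac Bs-\frac A{1-s}=\frac{(s-x)(y-s)}{s(1-s)}.$$
So the minimum of $\psi$ on $[0,y]$ is $\psi(x)=J$, and $J<\psi(0)=0$. Every $x_e$ lies in $[0,p]\subseteq[0,y]$, which proves (3). ∎

It remains to check that the hypothesis $p\le y$ holds at the relevant fixed points.

**Lemma 6.** *Let $2<\ell<k$. Then $P$ has a unique zero $x^*$ in $(0,1]$, with $x^*<1$, and $P>0$ on $(x^*,1]$. If $\ell\ge(3+\sqrt5)/2$, then $x\le y(x)^\ell$ on $[x^*,1]$.*

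*Proof.* We have
$$y(x)=(k-1)\int_0^x(1-s)^{k-2}\,ds,$$
$$1-(1-x)^k-kx(1-x)^{k-1}=k(k-1)\int_0^xs(1-s)^{k-2}\,ds.$$
Substituting $s=xu$ gives
$$P(x)=(k-1)x^2\int_0^1(1-\ell u)(1-xu)^{k-2}\,du. \tag{4}$$
For $x>0$, therefore, $P(x)$ has the sign of
$$\int_0^1(1-\ell u)\Big(\frac{1-xu}{1-x/\ell}\Big)^{k-2}du .$$
The fraction increases with $x$ when $u<1/\ell$ and decreases when $u>1/\ell$. So this integral is strictly increasing in $x$. At $x=0$ it equals $1-\ell/2<0$, while $P(1)=1-\ell/k>0$. This proves the first assertion.

Now let $x\ge x^*$ and put $\theta=(1-x)^{k-2}$. In (4), the factor $(1-xu)^{k-2}$ lies in $[\theta,1]$. Splitting the integral at $u=1/\ell$ and using $P(x)\ge0$ gives
$$0\le\frac1{2\ell}-\theta\,\frac{(\ell-1)^2}{2\ell}.$$
Thus $\theta\le(\ell-1)^{-2}\le1/\ell$, by the assumption on $\ell$. Bernoulli's inequality now gives
$$y(x)^\ell=\big(1-\theta(1-x)\big)^\ell\ge1-\ell\theta(1-x)\ge x .\qquad∎$$

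**Proof of Theorem 1.** Let $p^*<p<1$. The continuous function $x/y(x)^{\ell-1}$ equals $p^*$ at $x^*$ and equals 1 at $x=1$. Hence $x^*<x_p<1$, and $P(x_p)>0$.

Take $x=x_p$ and $y=y(x_p)$. Since $p=x/y^{\ell-1}$, Lemma 6 gives $x\le p\le y<1$. So Proposition 5 applies, with $B=py^\ell$ and $A=(1-x)^k$.

On the erasure channel, $H(X\mid Y)$ is the expected nullity of the submatrix of erased columns. The coefficients of $m$ and $N$ in (3) are nonpositive. We may therefore replace $m$ by $\ell n/k$ and $N$ by $\ell n$. The logarithms cancel:
$$\frac{H(X\mid Y)}n\ge B-\ell B\ln y-\frac \ell k(1-A)-\ell A\ln(1-x)+\ell J=P(x_p).$$

For integer degrees, the matching upper bound follows from the next result, because matrices in the regular ensemble are $(\ell,k)$-sparse.

> **[A]** (Méasson, Montanari and Urbanke [8]; see also [9, Chapter 3].) For integers $3\le \ell<k$, the average of $H(X\mid Y)/n$ over the $(\ell,k)$-regular ensemble on BEC$(p)$ converges as $n\to\infty$. The limit is $0$ for $p\le p^*$ and $P(x_p)$ for $p>p^*$.

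This completes the proof. ∎

## 4. Proof of Theorem 2

The function $\omega$ is increasing and convex on $[0,\infty)$, with $\omega(0)=0$. In particular it is superadditive. The next lemma converts pairwise covariances into a loss of joint entropy. Its proof uses the standard comparison of sub-Gaussian and Gaussian quadratic forms.

**Lemma 7.** *Let $\chi_1,\dots,\chi_m$ be $\pm1$-valued random variables with covariances $\Sigma_{ab}\ge0$. Let $\mathcal G$ be a simple graph on $\{1,\dots,m\}$ of maximum degree at most $\Delta$. Then*
$$\sum_aH(\chi_a)-H(\chi_1,\dots,\chi_m)\ \ge\ \sum_{ab\in\mathcal G}\omega(\Sigma_{ab}).$$

*Proof.* Call the left side $D$. It is the relative entropy of the joint law with respect to the product $Q$ of its marginals. Put $\eta_a=\chi_a-\mathbb E\chi_a$.

Let $M$ be the symmetric matrix with $M_{ab}=\Sigma_{ab}/(1+\Delta\Sigma_{ab})$ on the edges of $\mathcal G$, and zeros elsewhere. Its row sums are less than 1, so $\|M\|<1$. The Gibbs variational inequality gives
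$$D\ln2\ \ge\ \sum_{ab\in\mathcal G}M_{ab}\Sigma_{ab}-\ln\mathbb E_Q\,e^{\eta^{\mathsf T}M\eta/2}.$$

The exponent is affine in each $\eta_a$, and Hoeffding's lemma gives $\mathbb E\,e^{t\eta_a}\le e^{t^2/2}$ for all real $t$. So replacing the $\eta_a$ one at a time by independent standard Gaussians cannot decrease the expectation. Hence
$$\ln\mathbb E_Q\,e^{\eta^{\mathsf T}M\eta/2}\le-\tfrac12\ln\det(I-M)=\sum_{j\ge2}\frac{\operatorname{tr}M^j}{2j}.$$

Expand $\operatorname{tr}M^j$ as a sum over closed walks. By the AM–GM inequality and cyclic symmetry, it is at most the sum, over closed walks, of the $j$-th power of the weight of the first edge. At most $\Delta^{j-2}$ closed walks of length $j$ begin with a given directed edge. Therefore
$$\operatorname{tr}M^j\le2\Delta^{j-2}\sum_{ab\in\mathcal G}M_{ab}^j.$$
Summing over $j$, we obtain
$$D\ln2\ge\sum_{ab\in\mathcal G}\Big(M_{ab}\Sigma_{ab}+\frac{\ln(1-\Delta M_{ab})+\Delta M_{ab}}{\Delta^2}\Big).$$
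By the choice of $M_{ab}$, each summand equals $\omega(\Sigma_{ab})\ln2$. ∎

Now let $\mathbf H$ be $(\ell,k)$-sparse, with $m$ rows and $N$ ones. We also write $a$ for the support of row $a$. For a set $F$ of columns, write $T_F=\prod_{v\in F}T_v$.

**Step 1: the syndrome identity.** An MBIOS channel is equivalent to one that outputs $(T_v,X_v\oplus Z_v)$, where $\Pr(Z_v=1\mid T_v)=(1-T_v)/2$. Put $\mathbf T=(T_v)_v$ and $S=\mathbf HZ$. Given $(Z,\mathbf T)$, the word $X\oplus Z$ is uniform on the coset with syndrome $S$. Hence
$$H(X\mid Y)=H(Z\mid S,\mathbf T)=n(1-C)-H(S\mid\mathbf T).$$
Since $H(S_a\mid\mathbf T)=1-C_{k_a}$, this reads
$$H(X\mid Y)=n(1-C)-m+\sum_aC_{k_a}+D, \tag{5}$$
where $D=\sum_aH(S_a\mid\mathbf T)-H(S\mid\mathbf T)$. Bound (2) uses only $D\ge0$.

**Step 2: one pair of rows.** Call a row *light* if $k_a\le K$. Given $\mathbf T$, the signs $\chi_a=(-1)^{S_a}$ have covariances
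$$\Sigma_{ab}=T_{a\triangle b}\,(1-T_{a\cap b}^2)\ge0.$$
We claim that any two light rows satisfy
$$\mathbb E\,\omega(\Sigma_{ab})\ge|a\cap b|\,\Omega. \tag{6}$$

Consider independent events with probabilities $1-T_v^2$, for $v\in a\cap b$. The probability that at least one occurs is at least the probability that exactly one occurs. This gives
$$\Sigma_{ab}\ge\sum_{v\in a\cap b}\zeta_vU_v^2,\qquad \zeta_v=(1-T_v^2)\,T_{a\triangle b},\qquad U_v=T_{(a\cap b)\setminus\{v\}}.$$
Here $\zeta_v$ and $U_v$ are independent. Let $U_v'$ be a further independent copy of $U_v$. Since $U_vU'_v\le(U_v^2+U_v'^2)/2$, monotonicity and convexity give
$$\mathbb E\,\omega(\zeta_vU_v^2)\ge\mathbb E\,\omega(\zeta_vU_vU_v').$$
The variable $\zeta_vU_vU'_v$ is $1-T_v^2$ times a product of $k_a+k_b-2\le2K-2$ further independent copies of $T$. So the right side is at least $\Omega$. Superadditivity of $\omega$ now proves (6).

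**Step 3: choosing the pairs.** For each column $v$, list the $d_v$ light rows containing $v$ in any order. Join two of them if their positions differ by at most $r$. The number of pairs produced by $v$ is
$$\sum_{i=1}^r\max(d_v-i,0)\ \ge\ rd_v-\binom{r+1}2.$$
Let $\mathcal G$ be the simple graph formed by all these pairs. Its maximum degree is at most $2rK=\Delta$, and a pair $ab$ is produced by at most $|a\cap b|$ columns. Apply Lemma 7 conditionally on $\mathbf T$, average, and use (6). This gives
$$D\ \ge\ r\Omega\sum_{a\text{ light}}k_a-\binom{r+1}2\Omega\, n. \tag{7}$$

**Step 4: irregular row weights.** Let $\lambda$ be the affine function with $\lambda(K-1)=C_{K-1}$ and $\lambda(K)=C_K$. Then $\lambda(k)=\bar C_k$. For every integer $d\ge0$,
$$C_d+r\Omega d\,1_{\{d\le K\}}\ \ge\ \lambda(d)+r\Omega d. \tag{8}$$
For $d\le K$, this is convexity of $C_d$. For $d>K$, convexity and the definition of $\Omega$ give
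$$C_d-\lambda(d)\ge(d-K)(C_{K-1}-2C_K+C_{K+1})\ge(d-K)(K+1)\,r\Omega\ge d\,r\Omega .$$

Combining (5), (7) and (8) yields
$$H(X\mid Y)\ge n(1-C)-\binom{r+1}2\Omega n-m\big[1-\lambda(0)\big]-N\big[C_{K-1}-C_K-r\Omega\big].$$
The first bracket is nonnegative because $\lambda(0)\le C_0=1$. The second is nonnegative by the definition of $\Omega$. We may therefore replace $m$ by $\ell n/k$ and $N$ by $\ell n$:
$$\frac{H(X\mid Y)}n\ge R-C+(1-R)\bar C_k+\Big(r\ell-\binom{r+1}2\Big)\Omega .$$
Finally,
$$r\ell-\binom{r+1}2-\frac{\ell(\ell-1)}2=\frac{(\ell-r)(r+1-\ell)}2\ge0 .\qquad∎$$

## 5. Proof of Theorem 3

Put $h_0=1-R$ and $I=[h_0-k^{-2},h_0]$. In this section $C$, $C_k$, $g_j$ and
$$\nu:=\mathbb E(1-T^2)^2=1-2g_1+g_2$$
refer to $W_h$. All estimates are uniform for $h\in I$.

Degradation decreases every $g_j$, and $\sum_jw_jg_j(h)=1-h$. Hence
$$\sum_jw_j\,|g_j(h)-g_j(h')|=|h-h'|. \tag{9}$$
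So $g_1$ and $g_2$ vary by $O(k^{-2})$ on $I$, and
$$\binom \ell2w_1\nu g_1^{2k-2}=(1+o(1))\gamma_k .$$
Since $W_{h_0}$ is not an erasure channel, $g_2/g_1$ stays bounded away from 1 on $I$ for large $k$.

Let $G(h)=h-h_0+h_0C_k$ be the right side of (2). It is positive on $[h_0,1]$, and it is negative at $h_0-k^{-2}$ for large $k$. By (9), $C_k$ has Lipschitz constant $o(1)$ on $I$. Thus $h_0-h_{\rm WS}$ is positive and exponentially small, and
$$G(h)=(1+o(1))(h-h_{\rm WS})\qquad(h\in I). \tag{10}$$

### The converse

Put $s=(1-T_0^2)T_1\cdots T_{2k-2}$. Then $\mathbb Es^2=\nu g_1^{2k-2}$, and Cauchy–Schwarz gives $\mathbb Es^3\le(g_1g_2)^{k-1}$. Also $\Delta\le2k^2$ and
$$\frac{s^2}2-\frac{\Delta s^3}3\le\omega(s)\ln2\le\frac{s^2}2 .$$
So the first term in the definition of $\Omega$ is $(1+o(1))\,w_1\nu g_1^{2k-2}$. The second is at least $w_1g_1^{k-1}(1-g_1)^2/k^2$, which is eventually larger. Theorem 2 therefore gives
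$$\mathcal E(\ell,k;W_h)\ge G(h)+(1+o(1))\gamma_k .$$
Since $\mathcal E$ is nondecreasing in $h$, (10) yields $h_{\rm opt}\le h_{\rm WS}-(1+o(1))\gamma_k$.

### Achievability

Write $\circledast$ and $\boxtimes$ for the variable-node and check-node combinations of symmetric channels. For a channel $\mathsf a$, write $g_j(\mathsf a)$ for its moments, $C(\mathsf a)$ for its capacity, and $H(\mathsf a)=1-C(\mathsf a)$. Let $\mathsf x$ be the limit of density evolution,
$$\mathsf x\mapsto W_h\circledast\big(\mathsf x^{\boxtimes(k-1)}\big)^{\circledast(\ell-1)},$$
started from the useless channel. Define
$$\mathcal A(h)=H(\mathsf x)+\Big(\ell-1-\frac \ell k\Big)H(\mathsf x^{\boxtimes k})-(\ell-1)H(\mathsf x^{\boxtimes(k-1)}).$$
The *area threshold* is $h^A=\sup\{h:\mathcal A(h)\le0\}$.

> **[B]** (Kudekar, Richardson and Urbanke [11], main theorem.) Fix $R$ and let $k$ be sufficiently large. For every $h<h^A$ and $\epsilon>0$, there are arbitrarily long spatially coupled codes with average bit error probability at most $\epsilon$ on $W_h$. Their parity-check matrices have at most $\ell n$ ones and at most $(\ell/k+\epsilon)n$ rows.

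Deleting a surplus row raises $H(X\mid Y)$ by at most one bit. With Fano's inequality, [B] therefore gives $h_{\rm opt}\ge h^A$. By (10), it remains to prove that
$$\mathcal A(h)\le G(h)+(1+o(1))\gamma_k\qquad(h\in I). \tag{11}$$

We use the following standard facts [9, Chapter 4]:
$$g_j(\mathsf a\boxtimes\mathsf b)=g_j(\mathsf a)g_j(\mathsf b),\qquad g_j(\mathsf a\circledast\mathsf b)\ge g_j(\mathsf a),$$
$$C(\mathsf a\circledast\mathsf b)=C(\mathsf a)+C(\mathsf b)-C(\mathsf a\boxtimes\mathsf b). \tag{12}$$
Let $t$ and $u$ be the independent $T$-variables of $\mathsf a$ and $\mathsf b$. The $T$-variable of $\mathsf a\circledast\mathsf b$ equals $|t\pm u|/(1\pm tu)$ with probability $(1\pm tu)/2$. Reading $0/0$ as $0$, we get
$$g_1(\mathsf a\circledast\mathsf b)-g_1(\mathsf a)=\mathbb E\,\frac{u^2(1-t^2)^2}{1-t^2u^2}\le g_1(\mathsf b)\,\mathbb E(1-t^2)^2+g_2(\mathsf b). \tag{13}$$

*Locating the fixed point.* For a channel $\mathsf y$ and $0\le i<\ell$, put
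$$y_j=g_j(\mathsf y),\qquad \mathsf c_i=W_h\circledast\mathsf y^{\circledast i},\qquad \tau_{j,i}=g_j(\mathsf c_i)-g_j\ge0 .$$
By (12),
$$\sum_jw_j\tau_{j,i}\le i\,C(\mathsf y)\le i\,y_1. \tag{14}$$
In particular $\tau_{1,i},\tau_{2,i}\le9ky_1$, because $w_1>w_2>1/9$.

Density evolution replaces $\mathsf y$ by $\mathsf c_{\ell-1}^{\boxtimes(k-1)}$. If $y_1\le2g_1^{k-1}$, then for $j=1,2$ the new $j$-th moment is at most
$$\big(g_j+18kg_1^{k-1}\big)^{k-1}=(1+o(1))\,g_j^{k-1}.$$
For large $k$, the condition $y_1\le2g_1^{k-1}$ is therefore preserved. It holds initially, when $y_1=0$. From now on, take $\mathsf y=\mathsf x^{\boxtimes(k-1)}$ at the limiting fixed point. Then
$$y_1\le(1+o(1))\,g_1^{k-1},\qquad y_2\le(1+o(1))\,g_2^{k-1}. \tag{15}$$

*Expanding $\mathcal A$.* At the fixed point, $\mathsf x=\mathsf c_{\ell-1}$. Put $\mu_j=g_j(\mathsf x)=g_j+\tau_{j,\ell-1}$, so that $y_j=\mu_j^{k-1}$. Applying (12) repeatedly gives
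$$C(\mathsf x)=C+(\ell-1)C(\mathsf y)-\sum_jw_jy_j\sum_{i=0}^{\ell-2}(g_j+\tau_{j,i}).$$
Substituting this into the definition of $\mathcal A$,
$$\mathcal A(h)=R-C+\sum_jw_j\Big[\frac \ell k\mu_j^k+y_j\sum_{i=0}^{\ell-2}\tau_{j,i}-(\ell-1)\,y_j\tau_{j,\ell-1}\Big].$$
Convexity gives $\mu_j^k\le g_j^k+ky_j\tau_{j,\ell-1}$. Hence
$$\mathcal A(h)\le G(h)+\sum_{i=0}^{\ell-1}\sum_jw_jy_j\tau_{j,i}.$$

For fixed $i$, the terms with $j\ge2$ sum to at most $i\,y_1y_2$, by (14). For $j=1$, note that the channel $\mathsf c_i$ has
$$\mathbb E(1-t^2)^2=\nu-2\tau_{1,i}+\tau_{2,i}\le\nu+9ky_1.$$
Repeated use of (13) thus gives $\tau_{1,i}\le i\big(y_1(\nu+9ky_1)+y_2\big)$. Summing over $i$ and using (15),
$$\mathcal A(h)-G(h)\le\binom \ell2\Big[w_1y_1^2(\nu+9ky_1)+2y_1y_2\Big]\le(1+o(1))\gamma_k .$$
This proves (11), and with it Theorem 3. ∎

## 6. What remains open

Theorem 1 is shown to be exact only for integer degree pairs. For other channels, Theorem 3 determines the optimal threshold to second order as the degree grows, but not at a fixed degree. It remains open whether regular codes are exactly optimal for their density on every MBIOS channel.
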